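\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Fact}[Def]{Fact}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\BS}{\mathbf{S}}
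\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title[Galois groups of $A$-hypergeometric systems]{Differential Galois groups of $A$-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Zariski closure $G$ of the monodromy group of a regular $A$-hypergeometric system, in any number of variables and for every non-resonant parameter. We impose one condition on the faces of $A$, which holds for all smooth and all simplicial polytopes. We show that either $G^0$ is a torus, or its derived group is a product of special linear, orthogonal or symplectic groups, which can be read off from the parameters. The main step is to prove that if the monodromy permutes subspaces of dimension at least two, then the system is Kummer induced.
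\end{abstract}
\maketitle

\section{Introduction}
Let $A=\{\al_1,\dots,\al_N\}$ be a set of $N\ge2$ vectors that generate $\Z^d$ and satisfy $h(\al_j)=1$ for a linear form $h$. Let $L\subset\Z^N$ be the lattice of relations among them. The $A$-hypergeometric series with parameter $\ga\in\C^N$ is
\[
\sum_{l\in L}\ \prod_{j=1}^N\frac{x_j^{\ga_j+l_j}}{\Gamma(\ga_j+l_j+1)} .
\]
It is a formal solution of the system $H_A(\be)$ of Gelfand, Kapranov and Zelevinsky (see (\ref{eq:system})), where $\be=\sum_j\ga_j\al_j$. Up to a monomial it depends on $N-d$ variables. The series ${}_rF_{r-1}$ and those of Appell, Lauricella and Aomoto--Gelfand are special cases.

We always assume that $\be$ is \emph{non-resonant}, that is, $\be\notin\Z^d+\C F$ for every proper face $F$ of $A$. The system is then regular and irreducible, and its rank $r$ is the normalized volume of $\conv(A)$. Let $V$ be its solution space and $\Mon\subset\GL(V)$ its monodromy group. The Zariski closure $G$ of $\Mon$ is the differential Galois group, and $G^0$ denotes its identity component. We call $A$ a \emph{join} if it is the disjoint union of two non-empty sets whose linear spans meet only in $0$. The system is then an external product of two smaller ones, so it suffices to treat the other configurations.

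In one variable, $G$ was determined by Beukers and Heckman \cite{BH}; see also \cite{Katz}. Apart from two imprimitive families and the groups that are finite modulo scalars, it contains $\SL_r$, $\SO_r$ or $\Sp_r$. In several variables, individual families have been studied. Sasaki \cite{Sasaki} treated Appell's systems and $F_D$ with general parameters, and Xu \cite{Xu} treated cyclic covers branched along hyperplane arrangements. For Lauricella's $F_C$, Goto and Koike \cite{GK} carried over the method of \cite{BH}, and the finite irreducible cases were found by Kato \cite{Kato} and Goto \cite{Goto}. For general $A$, there is the finiteness criterion of Beukers \cite{Beukers}, and there is work on generators of $\Mon$ \cite{Beukers2,FM}. We know of no earlier determination of $G$ for a general class of configurations and all non-resonant parameters.

Our answer is expressed by the following data. Suppose that $A$ is not a join, and let $b_j:L\to\Z$ be the $j$th coordinate. Write $b_j=e_j\bar b_j$ with $e_j>0$ and $\bar b_j$ primitive. Let $\CD(\ga)$ be the multiset of all pairs
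\[
(\bar b_j,\nu),\qquad 1\le j\le N,\quad \nu\in\C/\Z,\quad e_j\nu\equiv\ga_j \pmod \Z .
\]
Put $L_\C=L\otimes\C$. We say that $H_A(\be)$ is
\begin{itemize}
\item \emph{Kummer induced} if $\CD(\ga+\la)=\CD(\ga)$ for some $\la\in L_\C\setminus L$;
\item \emph{self-dual} if $\CD(\ga+\la)=\CD(-\ga)$ for some $\la\in L_\C$.
\end{itemize}

We exclude one kind of face, which we call a \emph{singular prism} (Definition \ref{def:prism}). It is a face whose discriminant has codimension two and lies on the discriminants of three subfaces of multiplicity greater than one. There is no such face if the toric variety of $A$ is smooth, if $\conv(A)$ is simplicial, or if every edge contains three points of $A$. There is none either if the $A$-discriminant is a hypersurface (that is, $A$ is not \emph{defective}) and $d\le4$ or $N-d\le2$. All the classical series named above are covered (Proposition \ref{prop:noprism} and Remark \ref{rem:classical}).

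\begin{Th}\label{th:main}
Assume that $A$ is not a join and has no singular prism, and let $\be$ be non-resonant. Then either $G^0$ is a torus, or there is a decomposition $V=V_1\oplus\dots\oplus V_n$ with
\[
[G^0,G^0]=\BS(V_1)\times\dots\times\BS(V_n),
\]
where $\BS$ is one of $\SL$, $\SO$, $\Sp$. In the second case the following hold.
\begin{enumerate}[\rm(A)]
\item We have $n=1$ if and only if $H_A(\be)$ is not Kummer induced.
\item Let $n=1$ and $r\ge3$. Then $\BS=\SL$ if and only if $H_A(\be)$ is not self-dual. If it is self-dual and $A$ is not defective, then
\[
\delta=(-1)^{d-1}\exp\bigl(2\pi\sqrt{-1}\,h(\be)\bigr)
\]
equals $\pm1$, and $\BS=\SO$ for $\delta=-1$, while $\BS=\Sp$ for $\delta=1$.
\end{enumerate}
\end{Th}

A Kummer induced system reduces to one of smaller rank, to which the theorem applies again (Proposition \ref{prop:reduction}). For rational $\be$, the group $G^0$ is a torus exactly when $\Mon$ is finite, and for saturated $A$ this is decided by the criterion of \cite{Beukers}. Corollary \ref{cor:rank5} excludes the torus case by a numerical condition.

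The passage from a reflection to a classical group follows \cite{BH} and \cite{GK}. The new difficulty is imprimitivity. For ${}_rF_{r-1}$ and $F_C$, the singular locus has only one component besides the coordinate hyperplanes. In general the faces of $A$ contribute further components. The local monodromies around them are not reflections, and they might permute the $V_i$. Theorem \ref{th:imprimitive} deals with this problem. Its proof uses no generators of $\Mon$. We take a maximal face along which a block system is ramified, show that the block system depends only on the variables of that face, and obtain a contradiction by a partial Fourier transform.

Two questions are left open. We do not know whether singular prisms really have to be excluded; for non-defective $A$ the product decomposition holds without this hypothesis (Proposition \ref{prop:group}). We also do not give a complete list of the cases in which $G^0$ is a torus.

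\section{Preliminaries}
A \emph{face} of $A$ is the intersection of $A$ with a non-empty face of $\conv(A)$, possibly $A$ itself. We identify subsets of $A$ with sets of indices. For $F\subset A$, let $\C^F$ be the corresponding coordinate space and $\Rel(F)\subset\C^F$ the space of linear relations. We write $\vol(F)$ for the normalized volume with respect to $\Z F$.

\subsection{System of differential equations}
The system $H_A(\be)$ is
\begin{equation}\label{eq:system}
\Bigl(\sum_j\al_jx_j\partial_j-\be\Bigr)\varphi=0,\qquad
\Bigl(\prod_{l_j>0}\partial_j^{l_j}-\prod_{l_j<0}\partial_j^{-l_j}\Bigr)\varphi=0\quad(l\in L).
\end{equation}
Let $\CM$ be the corresponding $D$-module on $\C^N$. Put $T=(\C^*)^d$ and $f(x,t)=\sum_jx_jt^{\al_j}$.

\begin{Fact}[{\cite[\S\S3, 4]{GKZ90}, \cite{Hotta}, \cite{SW2}}]\label{fact:Fourier}
Let $\be$ be non-resonant. The direct image of $\CO_Tt^{-\be}$ under $t\mapsto(t^{\al_j})_j\in\C^N$ is its minimal extension, and $\CM$ is the Fourier transform of this module. Equivalently, $\CM$ is the direct image of $\CO\,t^{-\be}e^{f}$ under $\C^N\times T\to\C^N$. The module $\CM$ is simple and regular holonomic, of rank $r=\vol(A)$.
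\end{Fact}

We write $V=V_\be$ also for the local system of solutions. By Fact \ref{fact:Fourier} its dual is $V_{-\be}$. We need one result on confluent systems.

\begin{Fact}[\cite{Fu}; see also \cite{AS}]\label{fact:Fu}
Let $w_1,\dots,w_M\in\Z^e$ span $\R^e$, and let $\mu\in\C^e$. Consider the direct image of $\CO\,t^{\mu}\exp(\sum_jx_jt^{w_j})$ under $\C^M\times(\C^*)^e\to\C^M$. It is a connection of positive rank on every Zariski open set on which the following holds: for each face $\tau$ of $\conv(0,w_1,\dots,w_M)$ with $0\notin\tau$, the equation $\sum_{w_j\in\tau}x_jt^{w_j}w_j=0$ has no solution $t$.
\end{Fact}

\subsection{Singular locus and local monodromy}
Let $X\subset\mathbb P^{N-1}$ be the closure of $\{(t^{\al_j})_j\}$. It is the union of the torus orbits $X_F$, where $F$ is a face and $X_F$ consists of the points with support $F$. Put
\[
\Lambda=\Bigl\{(x,z)\in\C^N\times X\ \Big|\ \sum_jx_jz_j\al_j=0\Bigr\}.
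\]
Thus $(x,z)\in\Lambda$ means that the hyperplane $\langle x,\cdot\rangle=0$ is tangent at $z$ to the orbit of $z$. Let $\Lambda_F$ be the closure of the part of $\Lambda$ over $X_F$. It is irreducible of dimension $N-1$. Its image in $\C^N$ has the form $Z_F=\bar Z_F\times\C^{A\setminus F}$.

By biduality \cite[Chapter 1]{GKZ94}, $\Lambda_F$ is the projectivized conormal variety of $Z_F$. This gives the following two properties.
\begin{enumerate}[(P1)]
\item At a general point of $Z_F$, every non-zero conormal vector represents a point of $X$, and a general one has support $F$.
\item The vectors $(x_jz_j)_j$, with $z$ conormal to $Z_F$ at $x$, are dense in $\Rel(F)$.
\end{enumerate}
We call $F$ \emph{discriminantal} if $Z_F$ is a hypersurface. By (P1), its irreducible equation $\Delta_F$ then involves exactly the variables $x_j$ with $j\in F$. A vertex $\{\al_j\}$ is discriminantal, with equation $x_j$. The configuration $A$ is \emph{defective} if it is not discriminantal. A join is defective.

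For a face $F\neq A$, let $\bar A$ be the image of $A\setminus F$ in $\Z^d/(\Z^d\cap\R F)$. Let $\Xi$ be the cone spanned by $\bar A$, and put $\Xi_+=\conv(\bar A)+\Xi$. Let $u_F$ be the normalized volume of $\Xi\setminus\Xi_+$. The \emph{multiplicity} of $F$ is
\[
m_F=[\Z^d\cap\R F:\Z F]\,u_F,
\]
and $m_A=1$. If $X$ is smooth, then all $m_F$ equal $1$ \cite[Chapter 5]{GKZ94}.

\begin{Fact}[{\cite{GKZ89}, \cite[\S4]{SW1}}]\label{fact:CC}
For non-resonant $\be$, the characteristic cycle of $\CM$ is $r$ times the zero section plus the sum over all faces $F$ of $m_F$ times the conormal variety of $Z_F$.
\end{Fact}

Hence $V$ is a local system on $U=\C^N\setminus\bigcup_FZ_F$. For a discriminantal face $F$, let $g_F\in\Mon$ be the monodromy along a meridian of $Z_F$. Since $\CM$ is simple, it is the minimal extension of its restriction to $U$, and therefore
\begin{equation}\label{eq:drop}
\rank(g_F-1)=m_F .
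\end{equation}
A matrix $g$ with $\rank(g-1)=1$ is called a \emph{reflection}. If $A$ is not defective, then $g_A$ is a reflection. At a general point of $Z_A$ the hypersurface $f=0$ in $X_A$ acquires one ordinary node, and $\dim X_A=d-1$. The Picard--Lefschetz formula for the Euler integral of $f^{h(\be)}t^{-\be}$ then gives $\det g_A=\delta$.

\begin{Def}\label{def:prism}
Let $E$ be a face such that $Z_E$ has codimension two. A \emph{side} of $E$ is a discriminantal face $F\subset E$ with $Z_F\supset Z_E$. We call $E$ a \emph{prism} if it has at least three sides, and a \emph{singular prism} if it has at least three sides $F$ with $m_F\ge2$.
\end{Def}

The simplest prism is the triangular prism, which is the configuration of Appell's $F_1$. Its sides are its three squares, and it is not singular.

\subsection{Twists by monomials}
In this subsection $A$ is not a join. For $\mu\in\C^N$, we regard $x^\mu$ as a local system of rank one on $U\cap(\C^*)^N$.

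The complements of the proper faces of $A$, including the empty face, are the non-empty sets $J$ that carry a relation $\sum_{j\in J}c_jb_j=0$ with all $c_j>0$. Hence resonance can be restated as follows:
\begin{equation}\label{eq:resonance}
\text{for some such $J$ and some $s\in L_\C$, we have $\ga_j+s_j\in\Z$ for all $j\in J$.}
\end{equation}
In particular, for non-resonant $\be$ the multiset $\CD(\ga)$ never contains both $(b,\nu)$ and $(-b,-\nu)$. The next lemma is a form of the Ore--Sato theorem; compare \cite{LS}.

\begin{Lem}\label{lem:OreSato}
Let $\ga,\ga'\in\C^N$ give non-resonant parameters $\be,\be'$. Then $V_\be\otimes x^{-\ga}\simeq V_{\be'}\otimes x^{-\ga'}$ if and only if $\CD(\ga)=\CD(\ga')$.
\end{Lem}
\begin{proof}
On $(\C^*)^N$, the twist of $\CM$ by $x^{-\ga}$ descends to a simple regular module $\CM_\ga$ on the torus $T_L=\Hom(L,\C^*)$. Let differential operators on $T_L$ act on meromorphic functions of $s\in L_\C$: the Euler operators act by multiplication by linear forms, and $x^l$ acts by the shift $s\mapsto s-l$. The function
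\[
\Gamma_\ga(s)=\prod_j\Gamma(\ga_j+s_j+1)^{-1}
\]
satisfies the equations of $\CM_\ga$. So $\CM_\ga$ embeds in $\C(s)\Gamma_\ga$. Any two non-zero $\C[s]$-submodules of this space meet, so the image is its unique simple submodule. It follows that $\CM_\ga\simeq\CM_{\ga'}$ if and only if $\Gamma_\ga/\Gamma_{\ga'}$ is the product of a rational function and an $L$-periodic meromorphic function.

If $\CD(\ga)=\CD(\ga')$, then $\Gamma_\ga/\Gamma_{\ga'}$ is rational by Gauss' multiplication formula. For the converse, fix a primitive $b$ and $\nu\in\C$, and consider the order of $\Gamma_\ga$ along $b(s)+\nu+i=0$, where $i\in\Z$. For $i\gg0$ it is the multiplicity of $(b,\nu)$ in $\CD(\ga)$, and for $i\ll0$ it is that of $(-b,-\nu)$. A rational function times a periodic function has the same order in both limits. Hence the difference of the two multiplicities is the same for $\ga$ and $\ga'$. In each case at least one of the two vanishes, so $\CD(\ga)=\CD(\ga')$.
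\end{proof}

\begin{Cor}\label{cor:twist}
\begin{enumerate}[\rm(i)]
\item $H_A(\be)$ is Kummer induced if and only if $V\simeq V\otimes x^\mu$ for some $\mu\notin\Z^N$.
\item $H_A(\be)$ is self-dual if and only if $V^\vee\simeq V\otimes x^\mu$ for some $\mu$.
\end{enumerate}
\end{Cor}
\begin{proof}
Along the orbits of $T$, the local system $V$ has the scalar monodromy of $t^\be$. An isomorphism in (i) therefore forces $\mu\equiv-\la$, and one in (ii) forces $\mu\equiv-2\ga-\la$, modulo $\Z^N$ for some $\la\in L_\C$. Now apply Lemma \ref{lem:OreSato} to the pairs $(\ga,\ga+\la)$ and $(-\ga,\ga+\la)$.
\end{proof}

\subsection{Monodromy group}
The essential part of Theorem \ref{th:main} is the following statement.

\begin{Th}\label{th:imprimitive}
Assume that $A$ is not a join and has no singular prism, and let $\be$ be non-resonant. If $V$ is the direct sum of at least two subspaces of dimension at least two that are permuted by $\Mon$, then $H_A(\be)$ is Kummer induced.
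\end{Th}

\section{Faces and reflections}
We begin with the geometry of the varieties $Z_F$. The relation between defective configurations and Cayley structures, which appears below in a simple form, is well known; see \cite{FI}.

\begin{Lem}\label{lem:faces}
Let $E$ be a face, and let $C$ be the conormal space of $Z_E$ at a general point $x$.
\begin{enumerate}[\rm(i)]
\item Let $F$ be the support of a non-zero vector of $C$. Then $F$ is a face, $Z_E$ projects onto a dense subset of $\bar Z_F$, and the conormal space of $Z_F$ at $x$ is $C\cap\C^F$.
\item Let $\dim C=2$, and let $F$ be a discriminantal face with $Z_F\supset Z_E$. Then either $F\supset E$, or $F\subset E$ and $F$ is the support of a vector of $C$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) By (P1), $F$ is a face and $x\in Z_F$. Since $x$ is general, $Z_E\subset Z_F$. On the other hand, suppose that $y$ is supported in $F$ and $(y,z)\in\Lambda$ with $z\in X_F$. Extend $z$ to a point $z'\in X_E$ with the same coordinates on $F$. Then $(y,z')\in\Lambda$. Hence $\bar Z_F\times\{0\}\subset Z_E$, which proves the density. The last assertion follows by generic smoothness of the projection.

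(ii) Suppose that $F\not\supset E$. Let $R$ be the closure of the projection of $Z_E$ to $\C^{E\cap F}$. Its conormal space at the image of $x$ is $C\cap\C^{E\cap F}$, which is a proper subspace of $C$. So $R$ has codimension at most one. The irreducible hypersurface $\bar Z_F$ contains $R\times\C^{F\setminus E}$, and hence equals it. Since $\Delta_F$ involves all the variables of $F$, we obtain $F\subset E$. Moreover $Z_E$ projects densely onto $\bar Z_F$, so the conormal vector of $Z_F$ at $x$ has support $F$ and lies in $C$.
\end{proof}

\begin{Prop}\label{prop:noprism}
If $X$ is smooth, then $A$ has no singular prism. In each of the following cases $A$ has no prism at all:
\begin{enumerate}[\rm(a)]
\item every edge of $\conv(A)$ contains at least three points of $A$;
\item every proper face of $\conv(A)$ is a simplex (for example, $d\le3$);
\item $A$ is not defective, and $d\le4$ or $N-d\le2$.
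\end{enumerate}
\end{Prop}
\begin{proof}
The first assertion is clear. Let $E$ be a prism, with $x$ and $C$ as in Lemma \ref{lem:faces}. Partition $E=E_1\sqcup\dots\sqcup E_q$ according to proportionality of the coordinates $z_j$ as linear forms on $C$. By Lemma \ref{lem:faces} the sides of $E$ are the sets $E\setminus E_i$, so $q\ge3$.

For $l\in L$ supported in $E$ we have $\prod_jz_j^{l_j}=1$ on $C$. Hence $\sum_{j\in E_i}l_j=0$ for every $i$. So the indicator function of $E_i$ on $E$ is linear, and each $E_i$ is a face. An edge that joins two different $E_i$ contains only two points of $A$. This excludes (a).

Take a general $z\in C$ and put $v_i=\sum_{j\in E_i}x_jz_j\al_j$. Rescaling the $q$ groups of coordinates preserves $X_E$. Hence $C$ is isomorphic to the space of linear relations among $v_1,\dots,v_q$. The vector of $C$ with support $E\setminus E_1$ gives a relation among $v_2,\dots,v_q$ with non-zero coefficients. If $\conv(E\setminus E_1)$ were a simplex, its disjoint faces $E_2,\dots,E_q$ would have independent spans. Then $v_2,\dots,v_q$, and hence also $v_1$, would vanish, giving $\dim C=q\ge3$. So $\conv(E\setminus E_1)$ is not a simplex. This excludes (b), and it shows that $\dim\conv(E)\ge3$. If $d\le4$, it follows that $E=A$, so $A$ is defective.

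Finally, no $x_j$ with $j\in E$ vanishes on $Z_E$, since otherwise $C$ would contain a coordinate vector and $q$ would be $2$. Hence $\dim\Rel(E)\ge\dim C=2$. If $N-d\le2$, then $\Rel(E)=\Rel(A)$. Thus $E=A$ or $A$ is a join, and in both cases $A$ is defective.
\end{proof}

\begin{Rem}\label{rem:classical}
The polytopes of ${}_rF_{r-1}$ and $F_C$ are simplicial. Those of $F_D$ and the Aomoto--Gelfand systems are products of two simplices, with smooth $X$. The series $F_A$ and $F_B$ have the same configuration. Each of its faces is either a pyramid or again of this type and not defective, so none is a prism.
\end{Rem}

The next estimate says that a local monodromy fixes more than half of $V$.

\begin{Lem}\label{lem:volume}
Assume that $A$ is not a join. If $F\neq A$ is a discriminantal face other than a vertex, then $2m_F<r$.
\end{Lem}
\begin{proof}
Triangulate the bounded facets of $\Xi_+$ using points of $\bar A$. For each maximal simplex $\bar\sigma$, choose a set $\sigma\subset A\setminus F$ that maps bijectively onto its vertices, and put $P_\sigma=\conv(F\cup\sigma)$. This polytope projects onto $\conv(0,\bar\sigma)$, so the $P_\sigma$ have disjoint interiors. The normalized volume of $P_\sigma$ is
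\[
\vol(F)\,[\Z^d\cap\R F:\Z F]\,|\det\bar\sigma| .
\]
Summing over $\sigma$ gives $r\ge\vol(F)\,m_F$. Since $Z_F$ is not a coordinate hyperplane, we have $\Rel(F)\ne0$. The points of $F$ are distinct, so $\vol(F)\ge2$.

Suppose that $r=2m_F$. Then the $P_\sigma$ cover $\conv(A)$. A point $y\in\conv(A\setminus F)$ projects into $\Xi_+$, and $\conv(0,\bar\sigma)\cap\Xi_+=\bar\sigma$. Hence $y\in P_\sigma$ implies $y\in\conv(\sigma)$. Thus $\conv(A\setminus F)$ has the same dimension as the simplices $\bar\sigma$. The span of $A\setminus F$ is therefore complementary to that of $F$, and $A$ is a join.
\end{proof}

\begin{Lem}\label{lem:reflection}
If $A$ is not a join and has no singular prism, then $\Mon$ contains a reflection.
\end{Lem}
\begin{proof}
Let $C$ be the conormal space at a general point of $Z_A$, and put $c=\dim C$. If $c=1$, then $g_A$ is a reflection. Let $c\ge2$, and renumber so that $z_1,\dots,z_c$ form a basis of the dual of $C$.

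Suppose that every $z_j$ is proportional on $C$ to one of these. Then $A$ is partitioned into $c$ sets $A_i$, and $C=\bigoplus_i(C\cap\C^{A_i})$. By (P2) we get $\Rel(A)=\bigoplus_i\Rel(A_i)$, so $A$ is a join.

We may therefore assume that some $z_j$ involves both $z_1$ and $z_2$. On the plane $C'=\{z_3=\dots=z_c=0\}\subset C$, the forms $z_1,z_2,z_j$ are pairwise non-proportional. Let $E$ be the support of a general vector of $C'$. By Lemma \ref{lem:faces}(i), $Z_E$ has codimension two, and the supports of the three lines $z_1=0$, $z_2=0$, $z_j=0$ in $C'$ are three sides of $E$. One of them has multiplicity one, and (\ref{eq:drop}) gives a reflection.
\end{proof}

\begin{Fact}[{\cite[Proposition 6.4]{BH}}]\label{fact:BH}
Let $H\subset\SL_k(\C)$ be a connected irreducible algebraic group that is normalized by a reflection $\rho$. Then $H=\SL_k$, or $H=\SO_k$ and $\det\rho=-1$, or $H=\Sp_k$ and $\det\rho=1$.
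\end{Fact}

\begin{Prop}\label{prop:group}
Let $G\subset\GL(V)$ be an irreducible algebraic group that contains a reflection $\rho$. Assume that $G^0$ is not a torus. Then $V=V_1\oplus\dots\oplus V_n$, where the $V_i$ have dimension at least two and are permuted transitively by $G$, and $[G^0,G^0]=\prod_i\BS(V_i)$ with $\BS$ as in Fact \ref{fact:BH}.
\end{Prop}
\begin{proof}
The group $G^0$ is reductive. Let $V_i=U_i\otimes M_i$ be its isotypic components, with $U_i$ irreducible. They are permuted transitively, and $\dim U_i\ge2$. Hence $\rho$ preserves each $V_i$ and acts non-trivially on only one of them, say $V_1$, where it has the form $\rho'\otimes\rho''$.

Suppose that $\dim M_1\ge2$. For every $u\neq0$, the fixed hyperplane of $\rho$ contains a non-zero vector $u\otimes m$. So $\rho'$ is scalar. In the same way $\rho''$ is scalar, which is absurd. Hence $G^0$ is irreducible on $V_1$, and by Fact \ref{fact:BH} its derived group acts there as $\BS(V_1)$.

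The commutators of $\rho$ with elements of $[G^0,G^0]$ generate a non-trivial connected normal subgroup of $[G^0,G^0]$. This subgroup is normalized by $\rho$ and acts only on $V_1$. It equals $\BS(V_1)$, because $\BS(V_1)$ is either almost simple or equal to $\SO_4$, whose two factors are interchanged by $\rho$. Conjugating by $G$ gives the other factors.
\end{proof}

\section{Proof of Theorems \ref{th:imprimitive} and \ref{th:main}}
Let $V$ be the direct sum of $n\ge2$ subspaces of dimension $k$, called blocks, that are permuted by $\Mon$. Let $\Pi$ be the resulting permutation group. It is transitive. After merging blocks, we may assume that it is primitive, so that each of its non-trivial normal subgroups is transitive.

We call a discriminantal face $F$ \emph{branched} if $g_F$ acts non-trivially on the set of blocks. Let $\Sigma$ be the union of the $Z_F$ for branched $F$. Then $\Pi$ is a quotient of $\pi_1(\C^N\setminus\Sigma)$. If $g_F$ has $c$ cycles on the blocks, then its fixed space has dimension at most $kc$. By (\ref{eq:drop}),
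\begin{equation}\label{eq:cycles}
m_F\ge k(n-c).
\end{equation}

\begin{Prop}\label{prop:key}
Assume that $A$ is not a join and that no prism has three branched sides. Then either $A$ is branched, or all branched faces are vertices.
\end{Prop}

Suppose that the proposition is false. Then there is a face $F$, maximal among the branched faces, that is neither $A$ nor a vertex. We fix $F$ in the next two subsections. Put $F^c=A\setminus F$, and write $x=(x',x'')\in\C^F\times\C^{F^c}$. Let $\Sigma'$ be the union of the $Z_E$ for the branched faces $E\not\subset F$. By maximality, none of these faces contains $F$.

\subsection{The blocks do not depend on $x''$}

\begin{Lem}\label{lem:local}
Let $R\subset Z_F$ be an irreducible subvariety of codimension two in $\C^N$ that projects onto a dense subset of $\bar Z_F$. Let $\Omega$ be a small ball around a general point $x_0$ of $R$. In $\pi_1(\Omega\setminus\Sigma)$, let $K_0$ be the normal subgroup generated by the meridian of $Z_F$, and let $K_1$ be the one generated by the meridians of the branches of $\Sigma'$. Then the images of $K_0$ and $K_1$ in $\Pi$ commute.
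\end{Lem}
\begin{proof}
Let $\Lambda_{x_0}\subset X$ be the fibre of $\Lambda$ over $x_0$.

First suppose that $\Lambda_{x_0}$ is infinite. Then the part of $\Lambda$ over $R$ has dimension at least $N-1$, so $R=Z_E$ for some face $E$. We cannot have $E\subset F$: otherwise $R$ would be a cylinder in the directions $x''$, and hence equal to $Z_F$. So $F\subsetneq E$ by Lemma \ref{lem:faces}(ii). By maximality of $F$, no branched face contains $E$. Hence every branched face $F_1$ with $x_0\in Z_{F_1}$ is a side of $E$. By Lemma \ref{lem:faces}, $Z_{F_1}$ is smooth at $x_0$, and its conormal vector there has support $F_1$. By hypothesis there are at most two such faces. Thus $\Sigma$ has normal crossings at $x_0$, and $\pi_1(\Omega\setminus\Sigma)$ is abelian.

Now suppose that $\Lambda_{x_0}$ is finite. We separate the vanishing cycles at its points, as in Picard--Lefschetz theory. Let $p:\C^N\times X\to\C^N$ be the projection, and let $I$ be the incidence hypersurface $\langle x,z\rangle=0$. The Euler integrand defines a local system of rank one on $(\C^N\times X_A)\setminus I$. Extend it by zero along the other orbits, and take the derived direct image across $I$. By Fact \ref{fact:Fourier}, the resulting complex $\CK$ satisfies $V\simeq R^{d-1}p_*\CK$ on $U$. It is constructible for the Whitney stratification defined by the orbits and $I$. The map $p$ is a stratified submersion outside $\Lambda$.

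Choose small disjoint closed balls $B_z\subset X$ around the points $z\in\Lambda_{x_0}$. Their boundaries can be taken transversal to the strata of $p^{-1}(x_0)$. Shrink $\Omega$ so that this transversality persists over $\Omega$, and so that the part of $\Lambda$ over $\Omega$ lies in the interiors of the balls. Put $\Sigma_z=p(\Lambda\cap(\Omega\times B_z))$. Restricting $\CK$ to the balls gives an exact sequence of local systems on $\Omega\cap U$,
\begin{equation}\label{eq:separation}
V_{\rm out}\longrightarrow V\longrightarrow\bigoplus_{z\in\Lambda_{x_0}}V^{(z)} .
\end{equation}
By Thom's first isotopy lemma, $V_{\rm out}$ is constant, and $V^{(z)}$ extends to a local system on $\Omega\setminus\Sigma_z$.

The point $x_0'$ is general on $\bar Z_F$. So $Z_F$ is smooth at $x_0$, and its conormal direction is a point $z_0\in X_F\cap\Lambda_{x_0}$. Over a general point of $Z_F\cap\Omega$, the set $\Lambda$ has a single point, which lies in $B_{z_0}$. Hence the meridians of $Z_F$ act trivially on $V^{(z)}$ for $z\ne z_0$. The ball $B_{z_0}$ meets only the orbits $X_E$ with $E\supset F$. So $\Sigma_{z_0}$ contains no branch of $\Sigma'$, and the meridians of $\Sigma'$ act trivially on $V^{(z_0)}$.

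The commutator of a meridian of $Z_F$ and a meridian of $\Sigma'$ in $\pi_1(\Omega\cap U)$ thus acts trivially on both ends of (\ref{eq:separation}). It is therefore unipotent on $V$. A unipotent element of $G$ lies in $G^0$, so it fixes every block. This holds for arbitrary conjugates of the two meridians, and the lemma follows.
\end{proof}

\begin{Lem}\label{lem:vertical}
Every branched face is contained in $F$.
\end{Lem}
\begin{proof}
Let $\Pi'$ be the normal subgroup of $\Pi$ generated by the meridians of $\Sigma'$. We must show that $\Pi'=1$. Over a dense Zariski open subset of $\C^F$, the projection from $\C^N\setminus\Sigma$ is a fibre bundle. The image in $\Pi$ of the fundamental group of its fibre is normal and is generated by meridians of $\Sigma'$. It contains a meridian of every component of $\Sigma'$, so it equals $\Pi'$. By Zariski's theorem, $\Pi'$ is also the image of the fundamental group of a general line in a general fibre.

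Choose a general line $\vep\mapsto x'_\vep$ through a general point $x'_0$ of $\bar Z_F$, and a general line $s\mapsto x''_s$ in $\C^{F^c}$. Put
\[
Q(\vep,s)=\prod_E\Delta_E(x'_\vep,x''_s),
\]
where $E$ runs over the branched faces not contained in $F$. Each $\Delta_E$ omits a variable of $F$, whereas $\Delta_F$ involves all of them. Hence, when $\Delta_E$ is expanded in $x''$, none of its non-zero coefficients is divisible by $\Delta_F$. So the leading coefficient of $Q$ in $s$ does not vanish at $\vep=0$.

Take small disjoint discs $D_i$ around the distinct roots $s_i$ of $Q(0,s)$. For small $|\vep|$, all roots of $Q(\vep,s)$ lie in these discs. In this range $\Sigma$ is given by $\vep\,Q(\vep,s)=0$. By our general choices, each point $(x'_0,x''_{s_i})$ is a general point of a subvariety $R$ as in Lemma \ref{lem:local}.

Fix a small $\vep_0\ne0$ and a point $s_*$ outside the discs. Let $g\in\Pi$ be the class of the loop $|\vep|=|\vep_0|$, $s=s_*$, which is a meridian of $Z_F$. The group $\Pi'$ is generated by loops in the discs $\{\vep_0\}\times D_i$, joined to $s_*$ by paths outside the discs. Outside the discs, the complement of $\Sigma$ is a product. So we can slide the loop $g$ along each of these paths to the boundary of $D_i$. There it belongs to $K_0$, while the loops in $\{\vep_0\}\times D_i$ belong to $K_1$. By Lemma \ref{lem:local}, $g$ centralizes $\Pi'$.

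Suppose that $\Pi'\ne1$. Then $\Pi'$ is transitive. Since $g\ne1$ centralizes it, $g$ fixes no block, and so it has at most $n/2$ cycles. By (\ref{eq:cycles}) we obtain $m_F\ge r/2$, contrary to Lemma \ref{lem:volume}.
\end{proof}

\subsection{A partial Fourier transform}
\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:vertical}, $\C^N\setminus\Sigma=B\times\C^{F^c}$ for an open set $B\subset\C^F$. The blocks define a connected finite \'etale cover $\pi:Y\to B$ of degree $n$, with non-trivial monodromy around $\bar Z_F$. The local system $V$ is induced from $Y\times\C^{F^c}$. Minimal extension commutes with finite \'etale direct images, so
\[
\CM|_{B\times\C^{F^c}}\simeq(\pi\times\mathrm{id})_+\mathcal W
\]
for a holonomic module $\mathcal W$ on $Y\times\C^{F^c}$.

Let $\Phi$ be the functor that tensors with $\exp(-\sum_{j\in F^c}x_j)$ and then takes the direct image along $\C^{F^c}$. In other words, $\Phi$ is the Fourier transform in $x''$, followed by restriction to the point $(1,\dots,1)$. It commutes with restriction to $B$ and with $\pi_+$. Hence
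\begin{equation}\label{eq:induced}
\Phi(\CM)|_B\simeq\pi_+\Phi(\mathcal W).
\end{equation}
We claim that $\Phi(\CM)$ is, up to a shift, a non-zero connection near a general point of $\bar Z_F$. Granting this, its monodromy around $\bar Z_F$ is trivial. But $Y$ is connected, so by (\ref{eq:induced}) the general fibre of $\Phi(\CM)$ is a sum of $n$ non-zero subspaces, and this monodromy permutes them non-trivially. This is the desired contradiction.

It remains to prove the claim. Put
\[
T_0=\{t\in T\mid t^{\al_j}=1\ \text{for all }j\in F^c\}.
\]
By Fact \ref{fact:Fourier} and base change, $\Phi(\CM)$ is, up to a shift, the direct image of
\[
\CO\,t^{-\be}\exp\Bigl(\sum_{j\in F}x_jt^{\al_j}\Bigr)
\]
under $\C^F\times T_0\to\C^F$. The group $T_0$ is a finite union of cosets of a torus with character lattice $\Z^d/(\Z^d\cap\R F^c)$. The images $w_j$ of the $\al_j$, $j\in F$, generate this lattice. Thus each coset contributes a module as in Fact \ref{fact:Fu}, after the $x_j$ are multiplied by non-zero constants.

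For a face $\tau$ of $\conv(0,w_j)$ with $0\notin\tau$, let $Z'_\tau\subset\C^F$ be the closure of the set on which the equation in Fact \ref{fact:Fu} has a solution. It is the cone over the dual variety of the toric variety defined by the $w_j\in\tau$. In particular it is irreducible and proper, and it is a cylinder in the directions $x_j$ with $w_j\notin\tau$.

Suppose that a rescaling of $Z'_\tau$ contains $\bar Z_F$. Then it equals $\bar Z_F$. Since $\Delta_F$ involves all the variables of $F$, the face $\tau$ contains all the $w_j$. Property (P2) holds for $Z'_\tau$ as well, and the vectors $(x_jz_j)_j$ are unchanged by rescaling. Hence the $w_j$ satisfy the same linear relations as the $\al_j$, $j\in F$. This means that $\R F\cap\R F^c=0$, so $A$ is a join, contrary to our assumption.

A general point of $\bar Z_F$ therefore lies on none of the rescaled varieties $Z'_\tau$. The claim follows from Fact \ref{fact:Fu}.
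\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{th:imprimitive}]
Here $k\ge2$, so every branched face has multiplicity at least two by (\ref{eq:cycles}). Hence $A$ is not branched, and no prism has three branched sides. By Proposition \ref{prop:key}, all branched faces are vertices. Thus $\Pi$ is a quotient of $\pi_1((\C^*)^N)$, and so it is abelian. The representation $V$ is then induced from the kernel of the map onto $\Pi$. Hence $V\simeq V\otimes x^\mu$ for a non-trivial character $x^\mu$ of $\Pi$, and Corollary \ref{cor:twist}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The first assertion follows from Lemma \ref{lem:reflection} and Proposition \ref{prop:group}. Assume that $G^0$ is not a torus.

(A) If $n\ge2$, then the system is Kummer induced by Theorem \ref{th:imprimitive}. Conversely, suppose that $V\simeq V\otimes\chi$ for a non-trivial character $\chi$. Taking determinants shows that $\chi$ has finite order. The isomorphism is a non-scalar endomorphism of $V$ that commutes with the kernel of $\chi$. So $G^0$ is reducible, and $n\ge2$.

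(B) Since $r\ge3$, we have $\BS\neq\SL$ if and only if $G$ preserves a non-degenerate bilinear form up to scalars. This means that $V^\vee\simeq V\otimes\chi$ for some character $\chi$ of $\pi_1(U)$. Let $F$ be a discriminantal face other than a vertex. We have $2m_F<r$, by Lemma \ref{lem:volume} if $F\ne A$ and by $r\ge3$ if $F=A$. So on both $V$ and $V^\vee$, the eigenspace of $g_F$ for the eigenvalue $1$ has dimension greater than $r/2$. This forces $\chi$ to be trivial on the meridian of $Z_F$. Hence $\chi=x^\mu$ for some $\mu$, and Corollary \ref{cor:twist}(ii) gives the criterion. The last assertion is Fact \ref{fact:BH} with $\rho=g_A$.
\end{proof}

\section{Structure of the Galois group}
\subsection{Kummer induced systems}
Let $K\subset L_\C/L$ be the group of all $\la$ with $\CD(\ga+\la)=\CD(\ga)$. It is finite, because the $b_j$ span the dual of $L_\C$.

\begin{Prop}\label{prop:reduction}
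Under the assumptions of Theorem \ref{th:main}, there are a configuration $A'$ without singular prisms and a non-resonant parameter $\be'$ with the following property. The space $V$ is a direct sum of $|K|$ subspaces that are permuted transitively by $\Mon$, and the stabilizer of one of them acts on it, up to scalars, as the monodromy group of $H_{A'}(\be')$.
\end{Prop}
\begin{proof}
Let $L'\supset L$ be the lattice with $L'/L=K$. If $b$ is primitive and $b(L')=\frac1e\Z$, then the pairs $(b,\nu)$ in $\CD(\ga)$ fall into orbits $\{(b,\nu+i/e)\}_{i\bmod e}$. Replace each orbit by the single pair $(eb,e\nu)$. This gives a list $(b'_j,\ga'_j)$, $1\le j\le N'$, with $\sum_jb'_j=0$. The $b'_j$ generate the dual of $L'$, since otherwise $K$ would be larger. Hence $L'$ is the lattice of relations of a list of $N'$ vectors, which generate a lattice and lie on an affine hyperplane.

Let $A'$ be the set of distinct vectors in this list, and let $\be'$ be the parameter given by $\ga'$. The system of the list is the pull-back of $H_{A'}(\be')$ by the linear map that adds the variables belonging to equal vectors. Condition (\ref{eq:resonance}) depends only on the cooriented hyperplanes $b_j(s)+\ga_j\in\Z$, and these have not changed. So $\be'$ is non-resonant.

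We use the notation of the proof of Lemma \ref{lem:OreSato}. By Gauss' multiplication formula, $\Gamma_\ga/\Gamma_{\ga'}$ is a rational function times the exponential of a linear form. So, after a translation, the direct image of $\CM_{\ga'}$ under the isogeny $T_{L'}\to T_L$ embeds in $\C(s)\Gamma_\ga$. This direct image is semisimple, and hence equals $\CM_\ga$. The isogeny has degree $|K|$, which gives the assertion on $V$.

Suppose that $A'$ had a singular prism. As in the proof of Proposition \ref{prop:noprism}, neither its discriminant nor those of its sides lie in a coordinate hyperplane. They therefore give components of the characteristic cycle of $\CM_{\ga'}$. The isogeny maps these to components of the characteristic cycle of $\CM_\ga$, which belong to faces of $A$. Codimensions and inclusions are preserved, and multiplicities do not decrease. By (P2), the conormal vectors of such a component span the space of relations of its face, and the face is the support of this space. So the three sides give three distinct subfaces of one face of $A$, and this face is a singular prism. This is a contradiction.
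\end{proof}

If $A'$ is a join, its factors have no singular prisms either, because the multiplicity of a face in a factor is at most its multiplicity in $A'$. Theorem \ref{th:main} therefore applies to the factors of rank greater than one. They may again be Kummer induced, since merging equal vectors changes $\CD$. The rank drops at each step, so finitely many steps determine $n$ and $\BS$.

\subsection{Explicit criteria}
For rational $\be$, the local system $V$ occurs in the cohomology of a family of algebraic varieties. Hence $G^0$ is semisimple by \cite[4.2.9]{Deligne}, and it is a torus only if $\Mon$ is finite.

\begin{Cor}\label{cor:rational}
Assume that $A$ is not defective and has no singular prism, that $r\ge3$, and that no two of the $b_j$ are positive multiples of each other. Let $\be$ be rational and non-resonant, with $\Mon$ infinite. Then
\[
G^0=\begin{cases}
\SL_r&(2\be\notin\Z^d),\\
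\SO_r&(2\be\in\Z^d,\ d+2h(\be)\text{ even}),\\
\Sp_r&(2\be\in\Z^d,\ d+2h(\be)\text{ odd}).
\end{cases}
\]
\end{Cor}
\begin{proof}
Under the hypothesis on the $b_j$, we have $\CD(\ga)=\CD(\ga')$ if and only if $\ga\equiv\ga'$ modulo $\Z^N$. So the system is not Kummer induced, and it is self-dual exactly when $2\be\in\Z^d$. Now apply Theorem \ref{th:main}.
\end{proof}

\begin{Cor}\label{cor:rank5}
Assume that $A$ is not defective and has no prism, and that $r\ge5$. Let $\be$ be non-resonant with $\delta\ne-1$, and suppose that $H_A(\be)$ is not Kummer induced. Then $[G^0,G^0]=\Sp_r$ if the system is self-dual, and $[G^0,G^0]=\SL_r$ otherwise.
\end{Cor}
\begin{proof}
A reflection that moves a block has determinant $-1$. So $A$ is not branched for any system of blocks. By Proposition \ref{prop:key} and the proof of Theorem \ref{th:imprimitive}, the group $G$ is primitive.

Suppose that $G^0$ is a torus. By primitivity it consists of scalars, so $G$ is finite modulo scalars. Then $g_A$ has finite order, which is at least three. Its conjugates generate a finite normal subgroup. By primitivity $V$ is isotypic for this subgroup, and it is irreducible because the subgroup contains a reflection. By the classification of Shephard and Todd \cite{ST}, a finite irreducible group generated by reflections of order at least three has rank at most four. This contradicts $r\ge5$. Hence the second case of Theorem \ref{th:main} holds.
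\end{proof}

\begin{Ex}
Consider $F_C(a,b,c;x)$ in $p\ge2$ variables, with irreducible monodromy. Here $r=2^p$ and $d=p+2$. If $\xi_1,\dots,\xi_p$ are the coordinates on $L=\Z^p$ and $\xi_0=-\sum_i\xi_i$, then $\CD$ consists of
\[
(\xi_0,-a),\quad(\xi_0,-b),\quad(\xi_i,0),\quad(\xi_i,c_i)\qquad(1\le i\le p).
\]
We have $h(\be)\equiv\sum_ic_i-a-b$ modulo $\Z$. Let $\kappa$ be the number of elements of $\frac12+\Z$ among $c_1,\dots,c_p,a-b$. For $\kappa\ge1$ we find $K\simeq(\Z/2\Z)^{\kappa-1}$, and $K$ is trivial for $\kappa=0$. So the system is Kummer induced exactly when $\kappa\ge2$. This is the condition found in \cite{GK} for the reflection subgroup to be reducible, and it accounts for the decompositions in \cite[Section 3]{Goto}.

Let $p\ge3$ and $\kappa\le1$. If $G^0$ were a torus, then $\Mon$ would be finite by \cite{GK}, which is impossible by \cite[Theorem 1.1]{Goto}. The system is self-dual if and only if $h(\be)\in\Z$, or $\kappa=1$ and $2h(\be)\in\Z$. In these cases $[G^0,G^0]$ is $\SO_{2^p}$ or $\Sp_{2^p}$ according as $p+2h(\be)$ is even or odd. In all other cases it is $\SL_{2^p}$.
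\end{Ex}

\end{document}
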